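# A variational guarantee for the acceleration obtained by biasing slow collective variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slow modes found by the variational approach to conformational dynamics are widely used as collective variables, but the gain from biasing them has mostly been judged from examples. We bound this gain for overdamped Langevin dynamics, in any dimension and with no assumption on the shape of the potential. Let $t_1\ge t_2\ge\dots$ be the relaxation times. We construct a bias that depends only on the $m$ slowest modes, under which every reweighted average has a correlation time at most of order $t_{m+1}[m+\sum_{i\le m}\log(t_i/t_{m+1})]^2$. If the modes are approximate, only the error in their variational time scales is added. They may also be taken from a biased run. Two solvable examples show that, for high barriers, the bound is sharp within a factor $\pi/2$, and exactly sharp for $m=1$. By contrast, converged well-tempered metadynamics along the exact slow mode can remain exponentially slow for every bias factor other than two.

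---

The time that a molecular simulation needs to cross a barrier grows exponentially with the barrier height. Methods such as well-tempered metadynamics (WTMetaD) [1] shorten this time by adding a bias that acts on a few collective variables (CVs). Their success depends on which CVs are chosen and on how the bias is shaped along them.

McCarty and Parrinello [2] proposed to let a biased run select its own CVs. They apply the variational approach to conformational dynamics (VAC) [3] in a rescaled time and bias the slowest modes that it returns. Related proposals appear in Refs. [4,5]. Later work introduced neural trial functions [6,7], obtained the unbiased modes from static averages [8,9], and built biases from the committor [10] or from optimal control [11]. On the mathematical side, Chak et al. [12] found the bias that minimizes the variance of a given observable in one dimension, and gave a numerical scheme for higher dimensions. The related problem of optimizing a diffusion coefficient is treated in Refs. [13,14]. To our knowledge, none of these works bounds, in terms of the spectrum, the sampling time that remains after the slow modes have been biased.

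Here we prove such a bound for an explicit bias. It replaces the slow relaxation times by their logarithms, and it shows that the quantity maximized by VAC controls the remaining error.

We first recall the rescaled time. Configurations $R$ lie in a compact connected Riemannian manifold of any dimension, with reflection at its smooth boundary if there is one. We set $k_BT$ and the diffusion constant to one. The potential $U$ is Lipschitz, and $\mu\propto e^{-U}$ is the Boltzmann distribution. Under a static Lipschitz bias $V$, the dynamics

$$dR_t=-\nabla(U+V)\,dt+\sqrt2\,dB_t \tag{1}$$

samples $\nu_V\propto e^{-U-V}$. The clock of Ref. [2] is $d\tilde t=(d\mu/d\nu_V)\,dt$. A time change divides the generator by the rate of the clock, so in time $\tilde t$ the generator is $\mu^{-1}\nabla\cdot(\nu_V\nabla)$. This operator is self-adjoint in $L^2(\mu)$, has discrete spectrum, and has the Dirichlet form

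$$\mathcal E_V(f,g)=\int\nabla f\cdot\nabla g\;d\nu_V . \tag{2}$$

The spectral ansatz of Ref. [2] therefore holds in this setting. With $\mathcal E_V(g)=\mathcal E_V(g,g)$, the longest relaxation time is

$$T(V)=\sup_{g\ \rm smooth}\frac{{\rm Var}_\mu\, g}{\mathcal E_V(g)} . \tag{3}$$

This number measures the cost of sampling. Write $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\mu)$, and $G_V$ for the inverse of minus the generator on functions of zero mean. Since $\tilde t/t\to1$, the reweighted average of a centered observable $f$ over a run of length $t$ has asymptotic variance $2\langle f,G_Vf\rangle/t$ (see also Ref. [12]). Thus $T(V)=\|G_V\|$ is the worst integrated correlation time over all observables, including the loss caused by fluctuating weights.

Now fix a reference run with a Lipschitz bias $V_0$, possibly zero. We denote its distribution, form and inverse generator by $\nu$, $\mathcal E$ and $G$. The eigenvalues $\mathbf t=(t_1\ge t_2\ge\dots)$ of $G$ are its relaxation times on the clock $\tilde t$.

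Let $s$ be any finite set of CVs in the Sobolev space $H^1$, not all constant. Let $\mathcal H_s$ be the closed subspace of $H^1$ formed by the Borel functions of $s$. At zero lag, VAC in this space reads

$$\hat t_i\,\mathcal E(\psi_i,g)=\langle\psi_i,g\rangle\qquad\text{for all }g\in\mathcal H_s , \tag{4}$$

with $\psi_i\in\mathcal H_s$ orthonormal and of zero mean, and $\hat t_1\ge\hat t_2\ge\dots$ The min–max principle gives $\hat t_i\le t_i$. We keep $m\ge1$ modes and define the *variational deficit*

$$\Delta=\sum_{i\le m}(t_i-\hat t_i).$$

It vanishes when $s$ consists of the $m$ slowest exact modes.

The bias is built from the $m\times m$ matrix of conditional averages

$$K_{ij}(s)=\hat t_i\hat t_j\;E_\nu[\nabla\psi_i\cdot\nabla\psi_j\mid s] . \tag{5}$$

Let $P$ solve the concave maximization problem

$$\ell=\max_{P\succeq0,\ {\rm tr}P=1}E_\nu\sqrt{{\rm tr}\,PK(s)} , \tag{6}$$

and for $\epsilon>0$ put

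$$V=V_0-\log\big(\epsilon+W(s)\big),\qquad W=\sqrt{{\rm tr}\,PK}. \tag{7}$$

Finally, for a sequence of relaxation times define

$$\mathcal L(\mathbf t)=\inf_{\theta>0}\ \frac{\sqrt\theta}{2}\Big(3+\sum_{i:\,t_i>\theta}\log\frac{11\,t_i}{\theta}\Big). \tag{8}$$

**Theorem.** *(i) The bias (7) satisfies*

$$T(V)\le(\epsilon+\ell)\Big(\frac{t_{m+1}+\Delta}{\epsilon}+\ell\Big). \tag{9}$$

*Smooth functions of $s$ can be used in place of $W$ with an arbitrarily small loss.*

*(ii) Let $c_1=1$, and $c_m=\sqrt{\pi/2}$ for $m\ge2$. Then*

$$\ell\le c_m\,\mathcal L(\mathbf t)\quad\text{if }V_0=0,\qquad\qquad \ell\le\sqrt2\,c_m\,\mathcal L(\mathbf t^+)\quad\text{for any }V_0, \tag{10}$$

*where $\mathbf t^+$ are the relaxation times of the reference run on the clock $t+\tilde t$.*

For $V_0=0$, the choices $\epsilon^2=t_{m+1}+\Delta$ and $\theta=t_{m+1}$ give

$$\sqrt{T(V)}\le\sqrt{t_{m+1}+\Delta}+\frac{c_m}{2}\sqrt{t_{m+1}}\,\Big(3+\sum_{i\le m}\log\frac{11\,t_i}{t_{m+1}}\Big). \tag{11}$$

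No constant depends on the dimension, the volume, the curvature or the populations of the metastable states. For $m=1$, a relative error $\delta$ in the slowest time scale guarantees a speed-up of order $1/\delta$, until $T$ reaches the order of $t_2\log^2(11t_1/t_2)$.

*Proof of (i).* Let $\hat Gf=\sum_{i\le m}\hat t_i\langle\psi_i,f\rangle\psi_i$, and for $\alpha\in\mathbb R^m$ let $u_\alpha=\sum_i\alpha_i\hat t_i\psi_i$. Take $f$ of zero mean and unit norm. Put $u=Gf$ and $\alpha_i=\langle\psi_i,f\rangle$, so that $|\alpha|\le1$ and $u_\alpha=\hat Gf$. Equation (4) gives $\mathcal E(u,u_\alpha)=\mathcal E(u_\alpha)=\langle f,\hat Gf\rangle$. Hence

$$\mathcal E(u-u_\alpha)=\langle f,(G-\hat G)f\rangle\le t_{m+1}+\Delta . \tag{12}$$

To see the inequality, note that the equality shows $G-\hat G\succeq0$. Let $X$ be spanned by $\psi_1,\dots,\psi_m$ and a top eigenvector of $G-\hat G$. The trace of $G-\hat G$ over $X$ is at least $\|G-\hat G\|$. The trace of $G$ over $X$ is at most $t_1+\dots+t_{m+1}$, while that of $\hat G$ is $\hat t_1+\dots+\hat t_m$.

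Next we use the optimality of $P$. For a unit vector $\alpha$, let $P_\eta=(1-\eta)P+\eta\,\alpha\alpha^T$ with $0<\eta\le1$. The quotient $(\sqrt{{\rm tr}P_\eta K}-W)/\eta$ has nonpositive mean and is at least $-W$. By concavity it increases to $(\alpha^TK\alpha-W^2)/2W$ as $\eta\downarrow0$, with the convention $0/0=0$. Monotone convergence and homogeneity give

$$E_\nu\frac{|\nabla u_\alpha|^2}{W}=E_\nu\frac{\alpha^TK\alpha}{W}\le\ell\qquad(|\alpha|\le1). \tag{13}$$

For smooth $g$ we have $\langle f,g\rangle=\mathcal E(u-u_\alpha,g)+\mathcal E(u_\alpha,g)$. By Eqs. (12) and (13) and two uses of the Cauchy–Schwarz inequality,

$$\langle f,g\rangle^2\le\Big(\sqrt{(t_{m+1}+\Delta)\,E_\nu|\nabla g|^2}+\sqrt{\ell\,E_\nu W|\nabla g|^2}\Big)^2\le\Big(\frac{t_{m+1}+\Delta}{\epsilon}+\ell\Big)E_\nu\big[(\epsilon+W)|\nabla g|^2\big].$$

Since $\nu_V=(\epsilon+W)\nu/(\epsilon+\ell)$, the supremum over $f$ gives Eq. (9).

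If $W$ is not smooth, $T(V)$ is understood through Eq. (3). Choose smooth nonnegative $W_n(s)\to W$ in $L^1(\nu)$ and almost everywhere, and replace $W$ by $W_n+\eta$. Then $E_\nu[W_n+\eta]\to\ell+\eta$, and $E_\nu[K/(W_n+\eta)]\to E_\nu[K/(W+\eta)]\preceq\ell I$ by dominated convergence. The same argument gives Eq. (9) in the limit $n\to\infty$, followed by $\eta\to0$. ∎

Part (ii) rests on a geometric fact. A coordinate with unit diffusion constant cannot spread far unless the dynamics has many slow modes, or extremely slow ones.

**Lemma.** *Let $\omega$ be a probability measure and $\nu'$ a finite measure, both with densities bounded above and away from zero. Let $\mathbf t$ be the relaxation times of the form $\int|\nabla g|^2d\nu'$ in $L^2(\omega)$. Suppose that $y\in H^1$ satisfies*

$$\int\phi(y)\,|\nabla y|^2\,d\nu'\le\int\phi(y)\,d\omega\qquad\text{for all Borel }\phi\ge0 . \tag{14}$$

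*Then ${\rm Var}_\omega\,y\le\mathcal L(\mathbf t)^2$.*

*Proof.* In this proof, norms and scalar products are those of $L^2(\omega)$. Replacing $\nu'$ by $\theta\nu'$ and $y$ by $y/\sqrt\theta$, we may take $\theta=1$. Put $S=\sum_{t_i>1}\log(11t_i)$.

Let $H$ be the nonnegative operator defined by the form restricted to $\mathcal H_y$. It acts on the square-integrable functions of $y$. Its eigenvalues $0=\kappa_0<\kappa_1\le\dots$ satisfy $1/\kappa_i\le t_i$. Suppose that $n$ of them lie in $(0,1)$. Fix $y_-<y_+$, set $L=y_+-y_-$, and let $1_-$ and $1_+$ be the indicators of $\{y\le y_-\}$ and $\{y\ge y_+\}$. Call the masses of these sets $\omega_-$ and $\omega_+$, and assume both are positive.

*Step 1: decay of the resolvent.* For $\sigma>1$ let $v=(\sigma^2-1+H)^{-1}1_+$ and

$$\chi=\exp\big[(\sigma-1)\min\{(y_+-y)_+,\,L\}\big].$$

Since $v$ and $\chi$ are functions of $y$, Eq. (14) gives $\int v^2|\nabla\chi|^2d\nu'\le(\sigma-1)^2\|\chi v\|^2$. In particular $\chi^2v\in\mathcal H_y$. We test the equation for $v$ against $\chi^2v$ and use

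$$\nabla v\cdot\nabla(\chi^2v)=|\nabla(\chi v)|^2-v^2|\nabla\chi|^2 .$$

Because $\chi=1$ on $\{y\ge y_+\}$, this yields $(2\sigma-2)\|\chi v\|^2\le\langle1_+,\chi v\rangle\le\|\chi v\|$. Because $\chi=e^{(\sigma-1)L}$ on $\{y\le y_-\}$,

$$\big|\langle1_-,(\sigma^2-1+H)^{-1}1_+\rangle\big|\le\frac{e^{-(\sigma-1)L}}{2\sigma-2}. \tag{15}$$

*Step 2: finite speed of propagation.* Let $C_r(\kappa)=\cosh(r\sqrt{1-\kappa})$ and $\Gamma(r)=\langle1_-,C_r(H)1_+\rangle$. The function $\Gamma$ is even and continuous, and $|\Gamma(r)|\le e^{|r|}$. Its Laplace transform is $\sigma\langle1_-,(\sigma^2-1+H)^{-1}1_+\rangle$. By Eq. (15), the entire function

$$I(\sigma)=\int_0^Le^{\sigma(L-r)}\,\Gamma(r)\,dr$$

is bounded by $2e^L$ for real $\sigma\ge2$. It is also of exponential type and bounded on ${\rm Re}\,\sigma\le0$. The Phragmén–Lindelöf principle in the two right quadrants shows that $I$ is bounded, hence constant. It tends to zero as $\sigma\to-\infty$, so $I\equiv0$. Therefore $\Gamma(r)=0$ for $|r|\le L$.

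*Step 3: filtering out the slow modes.* Suppose $L\ge2n$. For $1\le i\le n$ define

$$\Pi_i(\kappa)=(\kappa_i-\kappa)\frac{\sinh^2\sqrt{1-\kappa}}{1-\kappa}=\frac{C_2-C_0}{2}-\frac{1-\kappa_i}{2}\int_0^2(2-r)\,C_r\,dr ,$$

and let $\Pi=C_{L-2n}\prod_i\Pi_i$. Since $2C_rC_{r'}=C_{r+r'}+C_{r-r'}$, the function $\Pi$ is a superposition of the $C_r$ with $|r|\le L$. Step 2 then gives $\langle1_-,\Pi(H)1_+\rangle=0$.

We expand this identity in eigenfunctions of $H$. The filter $\Pi$ vanishes at $\kappa_1,\dots,\kappa_n$. For $\kappa=1+k^2\ge1$ we have $|\Pi_i|\le\sin^2k+k^{-2}\sin^2k\le2$, so $|\Pi|\le2^n$. The constant mode contributes $\Pi(0)\,\omega_-\omega_+$. It follows that

$$\tfrac12e^{L-2n}\prod_{i\le n}(\kappa_i\sinh^21)\le\Pi(0)\le\frac{2^n}{\sqrt{\omega_-\omega_+}} .$$

As $2e^2/\sinh^21<11$, we obtain

$$y_+-y_-\le S+\log2+\tfrac12\log\frac1{\omega_-}+\tfrac12\log\frac1{\omega_+}. \tag{16}$$

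This also holds when $L<2n$, because $S\ge n\log11\ge2n$.

*Step 4: the variance.* Let $Q$ be the quantile function of $y$ under $\omega$. Then $\omega(y\le Q(q))\ge q$ and $\omega(y\ge Q(p))\ge1-p$. By Eq. (16),

$$\sup_p\big[Q(p)+\tfrac12\log(1-p)\big]-\inf_q\big[Q(q)-\tfrac12\log q\big]\le S+\log2 .$$

If $y_0$ is the mean of this supremum and this infimum, then

$$2\,|Q(p)-y_0|\le S+\log2-\log\min(p,1-p).$$

The last term has $L^2(0,1)$ norm $(\log^22+2\log2+2)^{1/2}<2$. Hence $2\sqrt{{\rm Var}_\omega\,y}\le S+3$. ∎

*Proof of (ii).* Fix $\alpha\in\mathbb R^m$, and let $D(u_\alpha)=E_\nu[|\nabla u_\alpha|^2\mid u_\alpha]$. For $\eta>0$ define the coordinate

$$y=\int_0^{u_\alpha}\frac{dz}{\sqrt{D(z)+\eta}} .$$

It is a Lipschitz function of $u_\alpha$, so $y\in\mathcal H_s$ and $\nabla y=\nabla u_\alpha/\sqrt{D+\eta}$. For every $\phi\ge0$,

$$E_\nu\big[\phi(y)|\nabla y|^2\big]=E_\nu\Big[\phi(y)\frac{D}{D+\eta}\Big]\le E_\nu\,\phi(y).$$

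If $V_0=0$, the Lemma with $\nu'=\omega=\mu$ gives ${\rm Var}_\mu\,y\le\mathcal L(\mathbf t)^2$. In general we take $\nu'=\nu/2$ and $\omega=(\mu+\nu)/2$. This pair describes the reference run on the clock $t+\tilde t$, and it satisfies Eq. (14). Thus ${\rm Var}_\mu\,y\le2\,{\rm Var}_\omega\,y\le2\mathcal L(\mathbf t^+)^2$. In either case, call the bound on the variance $\mathcal L_*^2$.

Using $y$ as the test function in Eq. (4), we find

$$E_\nu\frac{D}{\sqrt{D+\eta}}=\mathcal E(u_\alpha,y)=\Big\langle\sum_i\alpha_i\psi_i,\,y\Big\rangle\le|\alpha|\,\mathcal L_* .$$

Now let $\eta\to0$. Since $D=E_\nu[\alpha^TK\alpha\mid u_\alpha]$, Jensen's inequality gives

$$E_\nu\sqrt{\alpha^TK\alpha}\le E_\nu\sqrt D\le|\alpha|\,\mathcal L_* . \tag{17}$$

This proves the case $m=1$.

For general $m$, draw $\alpha$ from the centered Gaussian distribution with covariance $P$. At fixed $s$, the quantity $\alpha^TK\alpha$ is distributed as $\sum_jk_j\xi_j^2$, where the $\xi_j$ are standard normal, $k_j\ge0$ and $\sum_jk_j=W^2$. By concavity of the square root,

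$$E_\alpha\sqrt{\alpha^TK\alpha}\ge W\,E|\xi_1|=\sqrt{2/\pi}\;W .$$

Averaging Eq. (17) over $\alpha$ and using $E|\alpha|\le1$ gives $\ell\le\sqrt{\pi/2}\,\mathcal L_*$. ∎

The theorem translates into the following procedure.

1. From a pilot run, choose the leading VAC vectors of a dictionary of order parameters as the CVs $s$.
2. Solve Eq. (4) among functions of these few CVs.
3. Accumulate $K(s)$ and solve the $m\times m$ problem (6).
4. Apply the bias (7) with $\epsilon=\ell$. This requires no knowledge of $t_{m+1}$ or $\Delta$, and gives $T(V)\le2(t_{m+1}+\Delta+\ell^2)$.

At zero lag only static averages enter. One may therefore reweight a biased pilot run to $\mu$ and use the reference $V_0=0$, as in Refs. [8,9]. Alternatively one keeps the pilot bias as $V_0$ and uses the rescaled-time modes of Ref. [2]. In both cases $\mathcal H_s$ contains the chosen VAC vectors, so $\Delta$ is at most the summed error of the time scales found in the dictionary. Part (i) remains true when Eq. (4) is solved in a finite basis of functions of $s$. Only part (ii) uses the whole space $\mathcal H_s$.

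The bias has a simple form for one CV. Take $m=1$, $V_0=0$ and $s=\psi_1$, and suppose that $s$ has the normalized density $e^{-F(s)}$. Testing Eq. (4) with functions of $s$ gives $Ke^{-F}=\hat t_1\Phi$, where $\Phi(s)=\int_s^\infty z\,e^{-F(z)}dz$. Hence

$$V(s)=-\log\Big(\epsilon+\sqrt{\hat t_1\Phi(s)}\;e^{F(s)/2}\Big). \tag{18}$$

WTMetaD with bias factor $\gamma$ converges to $-(1-1/\gamma)F$ [1,15]. Apart from the floor $\epsilon$ and the factor $\Phi$, Eq. (18) is this limit with $\gamma=2$.

We now examine two potentials on an interval, both piecewise linear with slopes $\pm2$ and with wells at the two ends. Two observations apply to both. First, $\mathcal E_V(x)=1$, so that

$$T(V)\ge{\rm Var}_\mu\,x\qquad\text{for every bias }V . \tag{19}$$

Second, if there are $m+1$ wells, the unbiased dynamics has $t_{m+1}\le1$. Indeed, with $w=ge^{-U/2}$, each linear piece contributes

$$\int(w'^2+w^2)\,dx+w({\rm peak})^2-w({\rm well})^2$$

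to $\int g'^2e^{-U}dx$. Thus $\mathcal E_0(g)\ge\langle g,g\rangle$ whenever $g$ vanishes at the $m+1$ wells, and the min–max principle applies. Below, the barrier $h$ tends to infinity, and the constants implied by $\lesssim$ and $\asymp$ do not depend on it.

The first example is the double well $U=-2|x|$ on $[-b,b]$, with $h=2b$. Its slowest mode $\psi$ is odd and equals $e^{-x}\sinh kx$ for $x\ge0$, where $k\in(0,1)$ solves $k=\tanh kb$. Here $1-k$ is exponentially small, and $t_1=\cosh^2kb\sim e^h/4$. Equations (9), (10) and (19) show that our bias along $\psi$ gives $T\sim h^2/4$, and that no bias does better asymptotically.

For comparison, consider converged WTMetaD along the same exact mode. We have

$$\psi'(x)=e^{-|x|}\,\frac{\sinh k(b-|x|)}{\cosh kb}\lesssim e^{-2|x|}, \tag{20}$$

and the two sides are comparable for $|x|\le b-1$. Since $e^{-F}=\mu/\psi'$, the sampled density is proportional to $\mu^{1/\gamma}(\psi')^{1-1/\gamma}$. On this range it is comparable to a multiple of $e^{2|x|(2/\gamma-1)}$. Its masses on $[0,1]$ and on $[b-2,b-1]$ therefore differ by a factor of order $e^{h|1-2/\gamma|}$. Let $g$ rise linearly from 0 to 1 across the lighter of these two intervals and be constant on either side. Then ${\rm Var}_\mu\,g\gtrsim1$, and Eq. (3) gives

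$$T(V_{\rm WTMetaD})\gtrsim t_1^{\,|1-2/\gamma|}. \tag{21}$$

For the value $\gamma=15$ used in Ref. [2], the exponent is $13/15$. The exact mode is almost constant in the wells, so flattening its distribution empties them and turns the barrier into a trap. Equation (21) concerns the converged bias along the exact mode. It does not conflict with the gains observed for smooth approximate CVs and hills of finite width.

The same example shows that the term $\Delta$ cannot be reduced by more than a constant factor. Let $s$ be $x$ truncated to $[-d,d]$, with $1\le d\le b-2$. By Eq. (20), the trial function $\psi(s)$ differs from $\psi(x)$ by $O(e^{-2d})$, and its Dirichlet form is smaller. Hence $\Delta\lesssim e^{h-2d}$. On the other hand, any bias $V(s)$ is constant on $x>d$, so $\nu_V\lesssim\mu$ there. A ramp across $[d,d+1]$ then gives $T(V)\gtrsim e^{h-2d}\gtrsim\Delta$.

It also shows why the clock $t+\tilde t$ appears in Eq. (10). Take $V_0=-U$, so that $\nu$ is uniform. Then ${\rm Var}_\mu\,g\le\frac14(\int|g'|\,dx)^2$ gives $t_1\le h^2/4$. If $g(\pm b)=0$, then $g(x)^2\le(b-|x|)\,h\,\mathcal E(g)$, which gives $t_2\le h/2$. Using $\mathbf t$ in place of $\mathbf t^+$ would yield $T=O(h\log^2h)$, contradicting Eq. (19). A gap in the rescaled-time spectrum alone therefore does not imply that further acceleration is possible.

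The second example has $m+1$ wells. The two outer wells are at height 0, the inner ones at height $\sqrt h$, and all peaks at height $h$. The interval has length $a\sim mh$. The outer wells each carry half of the mass, up to $O(e^{-\sqrt h})$. By Eq. (19), every bias has $T(V)\ge(1-o(1))\,m^2h^2/4$.

For the upper bound, the Cauchy–Schwarz inequality gives $t_1\le\int e^{-U}dx\int e^{U}dx\le a^2e^h$. Together with $t_{m+1}\le1$, the choice $\theta=1$ gives $\mathcal L(\mathbf t)\le(1+o(1))\,mh/2$. Our bias along the $m$ slowest modes thus has

$$T(V)\le(c_m^2+o(1))\,m^2h^2/4 .$$

The Lemma is therefore asymptotically sharp for every $m$. The bound on $T$ is sharp up to the factor $c_m^2\le\pi/2$, even against biases that depend on all coordinates.

Several ingredients of this work have precedents. For one CV and away from the floor, Eq. (18) is closely related to the rule of sampling in inverse proportion to the square root of the local diffusivity [16,17], and to the one-dimensional optimum of Ref. [12]. When $s$ contains all coordinates, Eq. (7) resembles the Kolmogorov bias [10] with exponent $1/2$, with the committor replaced by an optimized combination of slow modes. The choice of $P$ and the Gaussian average are a form of Maurey's change of density [18]. The Lemma combines the spectral bounds on distances of Refs. [19,20] with the deflation of outlying eigenvalues used for conjugate gradients [21]. Higher eigenvalues also enter the improved Cheeger inequality [22] and sampling from data-based initial conditions [23]. Errors in the time scales of projected dynamics are studied in Ref. [24], and convergence results for adaptive biasing, such as Ref. [25], assume fast mixing at fixed $s$. What is new here is the sharp bound on the full biased dynamics in terms of the relaxation times and the variational deficit alone.

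The result has limits. It concerns overdamped dynamics in continuous time, a static bias and exact averages. We do not bound the length of the pilot run or the integration step that the bias forces allow. The spectrum also counts every slow mode, including those of thinly populated traps.

In summary, biasing $m$ slow CVs according to Eq. (7) replaces their relaxation times by the square of a sum of logarithms, in any dimension. The only additional cost is the amount by which the variational time scales fall short of the exact ones. This gives a quantitative reason to select CVs by maximizing the sum of their VAC time scales.
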